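\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Le}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Will}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Alg}{\mathcal{A}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title{A short proof of the existence of Willmore minimizers
with prescribed isoperimetric ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:} We give a short proof of Schygulla's theorem: the Willmore
energy has a smooth minimizer among embedded spheres of any given
isoperimetric ratio, and the minimum is a continuous, strictly decreasing
function of the ratio with limit $8\pi$ at zero. The proof uses the spinor
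representation, in which regularity follows by ordinary bootstrapping.

\medskip
{\bf Key words:} Willmore functional, isoperimetric ratio, Dirac operator.

\medskip
{\bf MSC:} 53A05, 49Q10, 53C27
\end{quote}

\section{Introduction}

Helfrich \cite{H} explained the shapes of vesicles as minimizers of a bending
energy at fixed area $A$ and fixed enclosed volume $V$. For a membrane
$\Sigma\subset\R^3$ of spherical type without spontaneous curvature, this
energy is, up to constants, the Willmore energy
\[
\Will(\Sigma)=\int_\Sigma H^2\,d\mu,\qquad H=\tfrac12(\kappa_1+\kappa_2).
\]
Dilations do not change $\Will$, so area and volume enter only through the
isoperimetric ratio
\begin{equation}\label{ratio}
I=(6\sqrt\pi\,)^{1/3}\,V^{1/3}A^{-1/2}\in(0,1].
\end{equation}
Let $\M_\sigma$ be the set of smoothly embedded spheres with $I=\sigma$, and put
\[
\beta(\sigma)=\inf_{\Sigma\in\M_\sigma}\Will(\Sigma),\qquad 0<\sigma\le1.
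\]
The set $\M_1$ consists of the round spheres, and Willmore's inequality
\cite{W} gives $\beta\ge4\pi=\beta(1)$. We give a new proof of the main theorem
of \cite{S}.

\begin{Thm}[Schygulla]\label{main}
The infimum $\beta(\sigma)$ is attained in $\M_\sigma$ for each
$\sigma\in(0,1)$. On $(0,1]$ the function $\beta$ is continuous and strictly
decreasing, and $\beta(\sigma)\to8\pi$ as $\sigma\searrow0$.
\end{Thm}

The proof in \cite{S} takes a varifold limit and obtains its regularity from
Simon's graphical decomposition and comparison surfaces \cite{Si}. For the bound
$\beta<8\pi$ and the monotonicity it uses the convergence of the Willmore flow
\cite{KS} and the classification of Willmore spheres \cite{B}. Keller, Mondino
and Rivi\`ere \cite{KMR} gave a second proof of existence, which also admits
weak immersions as competitors. It takes the bound $\beta<8\pi$ from \cite{S},
and relies on Coulomb frames, estimates for the conformal factor and the
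conservation laws of \cite{R}. For approaches by bubble trees see
\cite{CL,MS}.

None of these tools is needed here. A conformal immersion of the sphere is
encoded by a solution $\psi$ of a linear first order equation $D\psi=U\psi$,
and $\Will=\int U^2$. Even if $U$ is only square integrable, $\psi$ lies in
$L^q$ for all $q<\infty$. Below $8\pi$ the solution is unique up to a constant
factor, so $U$ can be varied by the implicit function theorem. The
Euler--Lagrange equation expresses $U$ as a product of $\psi$ and a second
spinor, which also lies in every $L^q$, and smoothness follows at once. The
same equation gives the monotonicity of $\beta$.

Besides linear elliptic theory with smooth coefficients and textbook facts on
Sobolev and subharmonic functions, we use four classical results.
\begin{itemize}
\item Every smoothly embedded sphere has a conformal parametrization by $\Sp$.
\item This parametrization can be chosen, with either orientation, so that the
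induced area measure on $\Sp$ has barycenter $0$ (Hersch \cite{He}).
\item $\Will$ is invariant under inversions with center off the surface
\cite{W}.
\item An immersed sphere of constant mean curvature in $\R^3$ is round
(Hopf \cite{Ho}).
\end{itemize}

The closest earlier work in method is that of Schmidt \cite{Sm} and Ogilvie and
Schmidt \cite{OS}, who use square integrable potentials to minimize $\Will$ in
a conformal class. Lemma \ref{fredholm} belongs to their linear theory.
Lemma \ref{zeros} is essentially a special case of the Pl\"ucker formula of
\cite{FLPP}, extended to such potentials in \cite{Sm}; we prove it directly.
For the spinor representation see \cite{KPP,T}, and for formal Euler--Lagrange
equations with a spinor as multiplier see \cite{GV}. From \cite{S} we keep
three ideas: inverting a catenoid, deducing that the constraint is
nondegenerate from the rigidity of constant mean curvature spheres, and showing
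that normals cannot cancel in a limit below $8\pi$.

In Section 2 we show that $\beta<8\pi$, and in Section 3 we prove
Theorem \ref{main}. The appendix, which is independent of these sections,
contains proofs of the facts we need about the Dirac equation and of a version
of Simon's monotonicity formula. We do not revisit the second theorem of
\cite{S}, on convergence to a double sphere.

\section{Upper bound for $\beta$}

We close a catenoid by two spherical caps and then invert it. Surfaces built
from catenoids and caps are familiar, see for example \cite{MBS}. Their use
here is that the energy is explicit.

\begin{Le}\label{upper}
For every $\sigma_0\in(0,1)$ we have $\sup_{[\sigma_0,1]}\beta<8\pi$.
\end{Le}

\begin{proof}
For $t\ge0$ let $\Omega_t=\{y\in\R^3: y_1^2+y_2^2<g_t(y_3)\}$, where $g_t$ is
the $C^1$ function
\[
g_t(z)=\begin{cases}
\cosh^2z,&|z|\le t,\\
\cosh^4t-(|z|-t-\sinh t\cosh t)^2,&|z|\ge t.
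\end{cases}
\]
The boundary of $\Omega_t$ consists of a piece of a catenoid and two spherical
caps of radius $\cosh^2t$ and height $\cosh^2t+\sinh t\cosh t$. Hence
\[
\Will(\partial\Omega_t)=4\pi(1+\tanh t)<8\pi.
\]
Put $s=\sinh t$ and $e=(0,0,1)$. Let $\Sigma_t$ be the image of
$\partial\Omega_t$ under inversion in the unit sphere about $se\in\Omega_t$.
Then $\Sigma_0$ is round, and we claim that $I(\Sigma_t)\to0$ as $t\to\infty$.

Up to a dilation, $\Sigma_t$ is obtained by inverting the boundary of
$\Omega_t'=s^{-1}\Omega_t$ in the unit sphere about $e$. This surface has
volume and area
\[
\int_{\R^3\setminus\Omega_t'}|y-e|^{-6}\,dy
\qquad\text{and}\qquad
\int_{\partial\Omega_t'}|y-e|^{-4}\,d\mu.
\]
We have $s^{-3}g_t(sz)\to2|z|$ locally uniformly in $z\ne0$. So each compact
subset of $\{y_3\neq0\}$ lies in $\Omega_t'$ for large $t$, and the volume
tends to $0$ by dominated convergence. On the other hand, $\Omega_t'$ meets
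$\{y_3=0\}$ in a disc of radius $1/s$. For large $t$ its boundary therefore
meets every segment $\{y'\}\times[0,1]$ with $y'\in\R^2$, $1\le|y'|\le2$. Thus
the area is bounded away from $0$, which proves the claim.

Fix $T$ with $I(\Sigma_T)<\sigma_0$, and convolve each $g_t$, $0\le t\le T$,
with the same even mollifier of small width $\varepsilon$. For
$|z|>t+\varepsilon$ this only subtracts a small constant, so we obtain smoothly
embedded spheres that still end in round caps. The functions $g_t''$ are
uniformly bounded, and uniformly continuous apart from the jumps at $\pm t$.
Hence the Willmore energies converge as $\varepsilon\to0$, uniformly in $t$.
For small $\varepsilon$, the same inversions as before give a continuous family
of smoothly embedded spheres with $\max\Will<8\pi$. It starts at a round sphere
and ends at a surface with $I<\sigma_0$, so along it $I$ takes every value in
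$[\sigma_0,1]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We identify $\R^3$ with the imaginary quaternions and write
$\langle\varphi,\psi\rangle=\Real(\bar\varphi\psi)$ on $\HH$. Let
$x:\Sp\to\R^3$ be the inclusion. Norms, the Laplacian $\Delta$, and integrals
written without a measure refer to the round metric and its area measure
$\omega$. For $\psi:\Sp\to\HH$ define the Dirac operator
\[
D\psi=\psi-e_1\,\partial_2\psi+e_2\,\partial_1\psi,
\]
where $e_1,e_2$ is any orthonormal tangent frame with $e_1e_2=x$, and
$\partial_i$ is the derivative along $e_i$. By Lemma \ref{spinor}, $D$ is
symmetric and is an isomorphism $W^{m+1,p}\to W^{m,p}$ for $m\ge0$ and
$1<p<\infty$.

Call a pair $(U,\psi)\in L^2(\Sp,\R)\times W^{1,4/3}(\Sp,\HH)$
\emph{admissible} if
\[
D\psi=U\psi,\qquad\psi\not\equiv0,\qquad\int U^2<8\pi.
\]
By Lemma \ref{spinor} such a pair determines a weakly conformal map
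$f:\Sp\to\R^3$ through $df=\bar\psi\,dx\,\psi$ and $\int f=0$. Its area measure,
unit normal and mean curvature are
\begin{equation}\label{dict}
d\mu=|\psi|^4\,d\omega,\qquad N=\psi^{-1}x\psi,\qquad H=U|\psi|^{-2}.
\end{equation}
Up to translation, every smooth conformal immersion with $\Will<8\pi$ arises in
this way. We put
\[
n=\partial_1f\times\partial_2f=|\psi|^2\,\bar\psi x\psi,\qquad
A(\psi)=\int|\psi|^4,\qquad V(\psi)=\frac13\int\langle f,n\rangle,
\]
and define $I(\psi)$ by the formula in \eqref{ratio} when $V(\psi)>0$.
Lemmas \ref{fredholm}, \ref{zeros} and \ref{inj} show that every admissible
pair has the following properties.
\begin{itemize}
\item[(P1)] $\psi\in L^q$ for all $q<\infty$, and $\psi\ne0$ almost everywhere.
For $1<p<2$, the operator $D-U:W^{1,p}\to L^p$ has kernel $\psi\HH$ and range
$\{\chi\in L^p:\int\bar\psi\chi=0\}$.
\item[(P2)] If $U$ is smooth, then $f$ is a smooth embedding with
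$\Will=\int U^2$.
\item[(P3)] If $g\in L^1(\Sp,\R^3)$ and $\int\langle X\circ f,g\rangle=0$ for
all $X\in C_c^\infty(\R^3,\R^3)$, then $g=0$.
\end{itemize}

We begin with compactness. The point is that a surface with energy bounded away
from $8\pi$ cannot consist of two large parts joined by a thin neck.

\begin{Le}\label{compact}
Let $\Sigma_k$ be smoothly embedded spheres of area $1$ with
$\Will(\Sigma_k)\le8\pi-\delta$, where $\delta>0$. After translating and passing
to a subsequence, the $\Sigma_k$ are given by smooth admissible pairs
$(U_k,\psi_k)$ with outer normals $N_k$, and there is an admissible pair
$(U,\psi)$ such that
\[
U_k\rightharpoonup U\ \text{in }L^2,\qquad \psi_k\to\psi\ \text{in }L^4,\qquad
f_k\to f\ \text{boundedly a.e.}
\]
Moreover $V(\Sigma_k)\to V(\psi)>0$.
\end{Le}

\begin{proof}
Choose conformal parametrizations $f_k$, oriented by the outer normal, whose
area measures $\mu_k$ on $\Sp$ have barycenter $0$. For a Lipschitz function
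$\eta:\Sp\to[0,1]$ let
\[
R_k(a)=\int\frac{|\nabla\eta|}{|f_k-f_k(a)|}\,d\mu_k,
\]
where the gradient is taken in the induced metric. We add inequality
\eqref{liyau} for $\eta$ at $f_k(a)$ and for $1-\eta$ at $f_k(b)$, and get
\begin{equation}\label{neck}
\delta\le2R_k(a)+2R_k(b)\qquad\text{whenever }\eta(a)=1,\ \eta(b)=0.
\end{equation}

\emph{The $f_k$ are uniformly bounded.} Let $d=|f_k(a)-f_k(b)|$ be the diameter
of $\Sigma_k$. Take for $\eta$ the function of the coordinate along the segment
from $f_k(b)$ to $f_k(a)$ that rises linearly from $0$ to $1$ on the middle
third. Then $R_k(a),R_k(b)\le9/d^2$, so $d^2\le36/\delta$.

\emph{The area does not concentrate.} By Fubini's theorem, \eqref{riesz}, the
Cauchy--Schwarz inequality and the conformal invariance of the Dirichlet
integral,
\[
\int R_k\,d\mu_k\le2\sqrt{8\pi}\int|\nabla\eta|\,d\mu_k
\le2\sqrt{8\pi}\,\|d\eta\|_{L^2}.
\]
Averaging \eqref{neck} over $a$ and $b$ gives
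\begin{equation}\label{cheeger}
\delta\,\min\big(\mu_k\{\eta=1\},\,\mu_k\{\eta=0\}\big)
\le8\sqrt{8\pi}\,\|d\eta\|_{L^2}.
\end{equation}
We may assume that $\mu_k$ converges weakly to a probability measure $\nu$.
Suppose that $\nu$ has an atom at $a$. Since its barycenter is $0$, it also
gives positive mass to the complement of some closed disc about $a$. There are
logarithmic cutoff functions $\eta$, equal to $1$ near $a$ and to $0$ outside
this disc, with $\|d\eta\|_{L^2}$ arbitrarily small. They contradict
\eqref{cheeger} as $k\to\infty$. So $\nu$ has no atoms.

\emph{The spinors converge strongly.} We have $\|\psi_k\|_{L^4}=1$ and
$\|D\psi_k\|_{L^{4/3}}\le\|U_k\|_{L^2}$. We may therefore assume that
$U_k\rightharpoonup U$ in $L^2$, and that $\chi_k=\psi_k-\psi$ tends to $0$
weakly in $W^{1,4/3}$ and strongly in $L^{4/3}$. We argue as in Lions \cite{L}.
Cover $\Sp$ by finitely many discs $B$ of radius $\rho\le1$, with overlap
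bounded independently of $\rho$. On each of them Sobolev's inequality gives
\[
\int_B|\chi_k|^4\le C\,\|\chi_k\|_{L^4(B)}^{8/3}
\int_B\big(|d\chi_k|^{4/3}+\rho^{-4/3}|\chi_k|^{4/3}\big).
\]
Since $\limsup_k\|\chi_k\|_{L^4(B)}\le2\nu(\bar B)^{1/4}$, summation yields
\[
\limsup_{k\to\infty}\int|\chi_k|^4\le C\max_B\nu(\bar B)^{2/3}.
\]
The right side tends to $0$ with $\rho$, because $\nu$ has no atoms. Hence
$\psi_k\to\psi$ in $L^4$, and $(U,\psi)$ is admissible. It follows that
$n_k\to n$ in $L^1$, and that $f_k\to f$ in $W^{1,2}$ and, along a subsequence,
almost everywhere. In particular $V(\Sigma_k)\to V(\psi)$.

\emph{The volume is positive.} Let $\Omega_k$ be the domain enclosed by
$\Sigma_k$. If $V(\psi)=0$, then for all $X\in C_c^\infty(\R^3,\R^3)$
\[
\int\langle X\circ f,n\rangle=\lim_{k\to\infty}\int_{\Omega_k}\diver X\,dy=0.
\]
By (P3) we get $n=0$, which contradicts $\psi\not\equiv0$.
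\end{proof}

Lemma \ref{compact} rules out sequences with $I\to0$ and $\Will\le8\pi-\delta$.
Together with Lemma \ref{upper} this proves
\begin{equation}\label{limit}
\lim_{\sigma\searrow0}\beta(\sigma)=8\pi.
\end{equation}

For bootstrapping we use the spaces $\Alg_m=\bigcap_{q<\infty}W^{m,q}$,
$m\ge0$. Each of them is closed under products, by H\"older's inequality, and
$D^{-1}$ maps $\Alg_m$ into $\Alg_{m+1}$.

\begin{Le}\label{cmc}
Let $(U,\psi)$ be admissible with $V(\psi)>0$. If $U=c|\psi|^2$ for a constant
$c$, then $I(\psi)=1$.
\end{Le}

\begin{proof}
We have $\psi\in\Alg_0$ by (P1), and $D\psi=c|\psi|^2\psi$. By induction
$\psi\in\Alg_m$ for all $m$, so $\psi$ and $U$ are smooth. By (P2), $f$ is an
embedding with $H=c$. Its image is round by Hopf's theorem.
\end{proof}

The next lemma gives the continuity of $\beta$ on $(0,1)$. It will also supply
the Lagrange multiplier.

\begin{Le}\label{lip}
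The function $\beta$ is locally Lipschitz on $(0,1)$.
\end{Le}

\begin{proof}
Otherwise there are $s_k,t_k\to\sigma\in(0,1)$ with
\begin{equation}\label{notlip}
\beta(t_k)-\beta(s_k)>k\,|t_k-s_k|.
\end{equation}
Choose $\Sigma_k\in\M_{s_k}$ of area $1$ with
$\Will(\Sigma_k)\le\beta(s_k)+|t_k-s_k|$. By Lemma \ref{upper} we can apply
Lemma \ref{compact}, and the limit satisfies $I(\psi)=\sigma$. Write
$V_k=V(\Sigma_k)$ and $V=V(\psi)$.

For $X\in C_c^\infty(\R^3,\R^3)$ and small $|\tau|$, let
$\Sigma_k^\tau=(\mathrm{id}+\tau X)(\Sigma_k)$ and
$F_k(\tau)=I(\Sigma_k^\tau)$. The first variation formulas for area and volume
give
\[
F_k'(0)=\frac{s_k}{3V_k}\int(1-3V_kH_k)\langle X\circ f_k,N_k\rangle\,d\mu_k.
\]
By \eqref{dict} and Lemma \ref{compact} this converges to
\[
\frac{\sigma}{3V}\int\langle X\circ f,g\rangle,
\qquad g=\big(|\psi|^2-3VU\big)\,\bar\psi x\psi.
\]
Since $\sigma<1$, Lemma \ref{cmc} and (P1) show that $g\neq0$. By (P3) we can
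fix $X$ such that $F_k'(0)\to2$. For small $|\tau|$ the derivatives
$F_k''(\tau)$ are bounded uniformly in $k$, because the $\Sigma_k$ have area
$1$ and $V_k\to V>0$. So for large $k$ we have $F_k'\ge1$ on a fixed interval
about $0$, and $F_k(\tau_k)=t_k$ for some $\tau_k$ with
$|\tau_k|\le|t_k-s_k|$.

The map $\mathrm{id}+\tau X$ changes the metric by a relative error $O(\tau)$,
and the second fundamental form $\mathrm{II}$ by at most
$C|\tau|(1+|\mathrm{II}|)$, with constants depending only on $X$. By the
Gauss--Bonnet theorem,
$\int|\mathrm{II}_k|^2d\mu_k=4\Will(\Sigma_k)-8\pi\le24\pi$. Therefore
\[
\beta(t_k)\le\Will(\Sigma_k^{\tau_k})\le\Will(\Sigma_k)+C|\tau_k|
\le\beta(s_k)+(C+1)|t_k-s_k|,
\]
which contradicts \eqref{notlip}.
\end{proof}

We can now show that the limit of a minimizing sequence is smooth.

\begin{Le}\label{exist}
Let $\sigma\in(0,1)$. Then $\beta(\sigma)$ is attained in $\M_\sigma$, and
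$\beta$ does not have a local minimum at $\sigma$.
\end{Le}

\begin{proof}
Lemmas \ref{upper} and \ref{compact}, applied to a minimizing sequence, give an
admissible pair $(U,\psi)$ with $I(\psi)=\sigma$ and
$\int U^2\le\beta(\sigma)$.

\emph{Varying the potential.} Let $Z=\{\xi\in W^{1,8/5}:\int\bar\psi\xi=0\}$,
and recall that $W^{1,8/5}\subset L^8$. Consider the smooth map
\begin{gather*}
L^2(\Sp,\R)\times Z\times\HH\to L^{8/5},\\
(v,\xi,\theta)\mapsto(D-U-v)(\psi+\xi)-(\psi+\xi)\theta.
\end{gather*}
It vanishes at the origin. Its derivative there with respect to $(\xi,\theta)$
is $(\xi,\theta)\mapsto(D-U)\xi-\psi\theta$, an isomorphism by (P1). For small
$v\in L^2$, the implicit function theorem gives $\psi_v\in\psi+Z$ and
$\theta_v\in\HH$, depending smoothly on $v$, with $\psi_0=\psi$, $\theta_0=0$ and
\begin{equation}\label{ift}
(D-U-v)\psi_v=\psi_v\theta_v.
\end{equation}
By the symmetry of $D$, the number
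$\int\bar\psi_v(D-U-v)\psi_v=\theta_v\int|\psi_v|^2$ is real. So $\theta_v$ is
real, and $(U+v+\theta_v,\psi_v)$ is admissible for small $v$. The associated
map $f_v\in W^{1,4}\subset C^0$ depends smoothly on $v$, and so do
\[
E(v)=\int(U+v+\theta_v)^2\qquad\text{and}\qquad J(v)=I(\psi_v).
\]
If $U+v$ is smooth, then $f_v$ is a smooth embedding by (P2), and hence
\begin{equation}\label{compare}
E(v)\ge\beta(J(v)).
\end{equation}
Such $v$ are dense and $\beta$ is continuous near $\sigma$, so \eqref{compare}
holds for all small $v$. In particular $E(0)=\beta(\sigma)$. By Lemma \ref{lip},
\[
E(v)-E(0)\ge-C\,|J(v)-J(0)|.
\]
Thus $E'(0)$ vanishes on the kernel of $J'(0)$, that is,
\begin{equation}\label{lagrange}
E'(0)=\lambda J'(0)\qquad\text{for some }\lambda\in\R.
\end{equation}
If $\beta$ has a local minimum at $\sigma$, then \eqref{compare} gives
$E'(0)=0$, and we may take $\lambda=0$.

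\emph{The Euler--Lagrange equation.} Let $v\in L^2$ satisfy
$\int v|\psi|^2=0$, and let a dot denote the derivative at $0$ in the direction
$v$. From \eqref{ift} we get $(D-U)\dot\psi=(v+\dot\theta)\psi$. The description
of the range in (P1) forces $\dot\theta=0$. Hence
\[
(D-U)\dot\psi=v\psi,\qquad\dot\psi\in Z,\qquad\dot E=2\int Uv.
\]
Stokes' theorem for the form $\langle f,\dot f\times df\rangle$ gives
$\int\langle f,\dot n\rangle=2\int\langle\dot f,n\rangle$, first for smooth maps
and then by density in $W^{1,4}$. So
\[
\dot V=\frac12\int\langle f,\dot n\rangle,\qquad
\dot A=4\int|\psi|^2\langle\psi,\dot\psi\rangle.
\]
Since $n$ is a polynomial in $x$ and $\psi$, it follows that
$\dot J=\int\langle Q,\dot\psi\rangle$, where $Q$ is a polynomial in the
components of $x$, $f$ and $\psi$ that does not depend on $v$. In particular
$Q\in\Alg_0$.

Choose $\gamma\in\HH$ with $\int\bar\psi(Q-\psi\gamma)=0$. By (P1) the equation
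\begin{equation}\label{adjoint}
(D-U)\varphi=Q-\psi\gamma
\end{equation}
has a solution in $W^{1,p}$ for each $p\in(1,2)$, and any two solutions differ
by an element of $\psi\HH$. So a solution $\varphi$ lies in all these spaces,
and hence in $\Alg_0$. Since $\dot\psi\in Z$,
\[
\dot J=\int\langle(D-U)\varphi,\dot\psi\rangle
=\int\langle\varphi,(D-U)\dot\psi\rangle=\int v\,\langle\varphi,\psi\rangle.
\]
By \eqref{lagrange}, the function $2U-\lambda\langle\varphi,\psi\rangle$ is
orthogonal in $L^2$ to every $v$ that is orthogonal to $|\psi|^2$. Therefore
\begin{equation}\label{EL}
2U=\lambda\langle\varphi,\psi\rangle+c|\psi|^2\qquad\text{for some }c\in\R.
\end{equation}

\emph{Conclusion.} Suppose that $\psi,\varphi\in\Alg_m$, as we know for $m=0$.
Then $f,Q\in\Alg_m$, and $U\in\Alg_m$ by \eqref{EL}. The equations $D\psi=U\psi$
and \eqref{adjoint} give $\psi,\varphi\in\Alg_{m+1}$. Hence $U$ is smooth, and by
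(P2) the surface $f(\Sp)$ belongs to $\M_\sigma$ and has energy $\beta(\sigma)$.

If $\beta$ had a local minimum at $\sigma$, then \eqref{EL} would hold with
$\lambda=0$, and Lemma \ref{cmc} would give $\sigma=1$.
\end{proof}

It remains to prove monotonicity, and continuity at $1$. Suppose that $0<s<t<1$
and $\beta(s)\le\beta(t)$. By Lemma \ref{upper} and \eqref{limit} there is an
$r\in(0,s)$ with $\beta(r)>\beta(s)$. Then $\beta$ attains its minimum over
$[r,t]$ at an interior point, contrary to Lemma \ref{exist}. So $\beta$ is
strictly decreasing on $(0,1)$. Since $\beta\ge4\pi=\beta(1)$, the same holds on
$(0,1]$. Finally, non-round ellipsoids converging to a round sphere have $I<1$,
$I\to1$ and $\Will\to4\pi$. By monotonicity, $\beta(\sigma)\to4\pi$ as
$\sigma\nearrow1$. This proves Theorem \ref{main}.\hfill$\square$

\appendix
\section*{Appendix}

\section{The spinor representation}

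The following facts are well known, compare \cite{KPP,T}. We include the
computation.

\begin{Le}\label{spinor}
\begin{enumerate}
\item[(i)] The operator $D$ is elliptic, commutes with right multiplication by
constants, and satisfies
$\int\bar\varphi\,D\psi=\int\overline{D\varphi}\,\psi$. It is an isomorphism
$W^{m+1,p}\to W^{m,p}$ for $m\ge0$ and $1<p<\infty$.
\item[(ii)] Let $D\psi=U\psi$ on $\Sp$ or on a disc, with $U\in L^2$ real and
$\psi\in W^{1,4/3}$. Then there is an $\R^3$-valued map $f\in W^{1,2}$ with
\begin{equation}\label{weier}
df=\bar\psi\,dx\,\psi,\qquad\Delta f=-2U\,\bar\psi x\psi.
\end{equation}
If $U$ is smooth, then so is $\psi$, and on $\{\psi\ne0\}$ the map $f$ is a
conformal immersion satisfying \eqref{dict} and
\begin{equation}\label{gauss}
\Delta\log|\psi|^2\ge1-U^2.
\end{equation}
\item[(iii)] Every smooth conformal immersion $f:\Sp\to\R^3$ arises in this way
from a smooth pair $(U,\psi)$.
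\end{enumerate}
\end{Le}

\begin{proof}
By definition $dx\wedge d\psi=(\psi-D\psi)\,d\omega$. Since $xe_1=e_2$ and
$xe_2=-e_1$, we also have $e_1\partial_1\psi+e_2\partial_2\psi=x(\psi-D\psi)$.
Using $\Delta x=-2x$ and the product rule, we get
\begin{equation}\label{curl}
d(\bar\varphi\,dx\,\psi)
=\big(\bar\varphi\,D\psi-\overline{D\varphi}\,\psi\big)\,d\omega,\qquad
\diver(\bar\psi\,dx\,\psi)=-2\Imag(\bar\psi\,x\,D\psi).
\end{equation}
Both identities extend by density to $W^{1,4/3}\subset L^4$.

If $D\psi=U\psi$ with $U$ real, then $\bar\psi\,dx\,\psi$ is closed by
\eqref{curl}, hence exact, and \eqref{weier} follows. For $\psi\neq0$ the map
$y\mapsto\bar\psi y\psi$ is a rotation of $\R^3$ multiplied by $|\psi|^2$. This
gives conformality and the formulas for $\mu$ and $N$. Comparing \eqref{weier}
with $\Delta f=-2H|\psi|^4N$ gives the formula for $H$. The Gauss curvature
satisfies $K|\psi|^4=1-\Delta\log|\psi|^2$, so \eqref{gauss} is the inequality
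$K\le H^2$. This proves (ii).

The symbol of $D$ at a nonzero covector is multiplication by a nonzero
quaternion, so $D$ is elliptic. Symmetry follows by integrating \eqref{curl}.
If $D\psi=0$ on $\Sp$, then $f$ is harmonic, hence constant, and $\psi=0$.
Elliptic theory now gives (i).

For (iii), note that $df$ is at each point the restriction of a unique positive
multiple of a rotation. Thus $df=\bar\psi\,dx\,\psi$ with $\psi\neq0$ unique up
to sign. Since $\Sp$ is simply connected, $\psi$ can be chosen smooth. By
\eqref{curl}, $\bar\psi D\psi$ is real, so $D\psi=U\psi$ with $U$ real.
\end{proof}

\section{Square integrable potentials}

The two lemmas of this section prove (P1).

\begin{Le}\label{fredholm}
Let $U\in L^2(\Sp,\R)$. The kernel of $D-U:W^{1,p}\to L^p$ is the same for all
$p\in(1,2)$, and lies in $L^q$ for all $q<\infty$. The range consists of the
elements of $L^p$ that are orthogonal to the kernel.
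\end{Le}

\begin{proof}
Since $W^{1,p}\subset L^{2p/(2-p)}$, multiplication by $U$ maps $W^{1,p}$ to
$L^p$ with norm at most $C_p\|U\|_{L^2}$. It is compact for bounded $U$, and by
approximation for all $U\in L^2$. So $D-U$ is Fredholm of index $0$, and it is
invertible if $\|U\|_{L^2}$ is small.

Let $\chi\in W^{1,p}$ lie in the kernel and let $p<s<2$. Write $U=U'+U''$, with
$U'$ bounded and $U''$ so small that $D-U''$ is invertible for both exponents.
Then $(D-U'')\chi=U'\chi\in L^2\subset L^s$, and so $\chi\in W^{1,s}$. This
proves the first assertion. By symmetry the range is orthogonal to the kernel.
Since the index is $0$, it is the whole orthogonal complement.
\end{proof}

\begin{Le}\label{zeros}
Let $(U,\psi)$ be admissible. Then $\psi\ne0$ almost everywhere, and the kernel
of $D-U$ is $\psi\HH$. If $U$ is smooth, then $\psi$ has no zeros.
\end{Le}

\begin{proof}
We first show that $u=\log|\psi|^2$ is integrable and satisfies \eqref{gauss}
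as a distribution. Let $B$ be a disc so small that $D-1_BU$ is invertible on
$W^{1,4/3}$. Choose $U_k\in C_c^\infty(B)$ with $U_k\to1_BU$ in $L^2$, and for
large $k$ put
\[
\psi_k=(D-U_k)^{-1}(D-1_BU)\psi.
\]
Then $\psi_k\to\psi$ in $W^{1,4/3}$. In $B$ we have $D\psi_k=U_k\psi_k$, so
$\psi_k$ is smooth there. Newton potentials in a conformal chart give
$h_k\in C^\infty(B)$ with $\Delta h_k=U_k^2-1$, converging in $L^1(B)$ to a
solution of $\Delta h=U^2-1$. By \eqref{gauss}, for each $M>0$ the function
\[
\max\big(\log|\psi_k|^2+h_k,\,-M\big)
\]
is subharmonic in $B$; near a zero of $\psi_k$ it is constant. It lies between
$-M$ and $|\psi_k|^2+|h_k|$, so a subsequence converges in $L^1(B)$ to
$\max(u+h,-M)$, which is therefore subharmonic as well. Let $M\to\infty$. A
decreasing limit of subharmonic functions on $B$ is either identically
$-\infty$, or locally integrable and subharmonic. So either $\psi=0$ almost
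everywhere in $B$, or $u\in L^1_{\mathrm{loc}}(B)$ and $\Delta u\ge1-U^2$ in
$B$. As $\Sp$ is connected and $\psi\not\equiv0$, the second case holds for
every such disc. In particular $\psi\ne0$ almost everywhere.

Thus $\nu=\Delta u-1+U^2$ is a nonnegative measure. Its mass is
$\int U^2-4\pi=4\pi\alpha$ with $\alpha<1$. The Green function of $\Sp$ is
$\frac1{2\pi}\log|x-y|$. It is bounded above, so Green's formula gives
\[
u(x)\ge\frac1{2\pi}\int\log|x-y|\,d\nu(y)-C.
\]
The mean of $x\mapsto\log|x-y|$ over a disc $B_r(a)$, $r\le1$, is at least
$\log r-C$, uniformly in $y$. So the mean of $u$ is at least $2\alpha\log r-C$,
and Jensen's inequality gives a constant $c>0$ with
\begin{equation}\label{order}
\frac1{\omega(B_r(a))}\int_{B_r(a)}|\psi|\ge c\,r^\alpha
\qquad\text{for all }a\in\Sp,\ r\le1.
\end{equation}
Since $\alpha<1$, a smooth $\psi$ cannot vanish anywhere.

Now let $\chi$ lie in the kernel. For a function in $W^{1,4/3}$, the mean of
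$|\chi-\chi(a)|$ over $B_r(a)$ is $O(r)$ at almost every point $a$, see
\cite[Section 6.1]{EG}. Choose $a$ such that this holds for both $\chi$ and
$\psi$, and such that $\psi(a)\ne0$. Then
$\tilde\chi=\chi-\psi\,\psi(a)^{-1}\chi(a)$ lies in the kernel, and
$|\tilde\chi|$ has mean $O(r)$ over $B_r(a)$. If $\tilde\chi\not\equiv0$, this
contradicts \eqref{order} for the admissible pair $(U,\tilde\chi)$. Hence
$\chi\in\psi\HH$.
\end{proof}

\section{Monotonicity formula}

Here we prove a localized Li--Yau inequality \cite{LY} by the computation
behind Simon's monotonicity formula \cite{Si}, and deduce (P2) and (P3).

Let $(U,\psi)$ be admissible. By (P1), $f\in W^{1,q}$ for all $q<\infty$, so $f$
is continuous and differentiable almost everywhere \cite[Section 6.2]{EG}. Call
$a\in\Sp$ \emph{regular} if $\psi(a)\ne0$, if $a$ is a Lebesgue point of
$|\psi|^4$, and if $f$ is differentiable at $a$ with derivative
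$\bar\psi(a)\,dx\,\psi(a)$. Almost every point is regular. If $U$ is smooth,
every point is regular by Lemma \ref{zeros}. As before,
$|\nabla\eta|=|\psi|^{-2}|d\eta|$ refers to the induced metric.

\begin{Le}\label{mono}
Let $y\in\R^3$, let $a_1,\dots,a_m$ be distinct regular points in $f^{-1}(y)$,
and let $\eta\ge0$ be Lipschitz on $\Sp$. Then
\begin{gather}
4\pi\sum_{j=1}^m\eta(a_j)\le\int\eta H^2\,d\mu
+2\int\frac{|\nabla\eta|}{|f-y|}\,d\mu,\label{liyau}\\
\int\frac{d\mu}{|f-y|}\le2\int|H|\,d\mu.\label{riesz}
\end{gather}
\end{Le}

\begin{proof}
For $Y\in W^{1,2}(\Sp,\R^3)$ put
$\diver_fY=|\psi|^{-4}\sum_i\langle\partial_iY,\partial_if\rangle$. Testing the
second equation in \eqref{weier} with $Y$ gives
\begin{equation}\label{firstvar}
\int\diver_fY\,d\mu=2\int H\langle Y,N\rangle\,d\mu.
\end{equation}
Let $\rho=(|f-y|^2+\varepsilon^2)^{1/2}$. The field $Y=(f-y)/\rho$ satisfies
$|Y|\le1$ and $\diver_fY\ge1/\rho$. Letting $\varepsilon\to0$ proves
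\eqref{riesz}.

The field $Y=(f-y)/\rho^2$ satisfies
$\diver_fY=2\varepsilon^2\rho^{-4}+2\langle Y,N\rangle^2$. We insert $\eta Y$
into \eqref{firstvar} and use
$2H\langle Y,N\rangle\le2\langle Y,N\rangle^2+\frac12H^2$. This gives
\[
4\int\eta\,\frac{\varepsilon^2}{\rho^4}\,d\mu
\le\int\eta H^2\,d\mu+2\int\frac{|\nabla\eta|}{|f-y|}\,d\mu.
\]
Rescale normal coordinates about $a_j$ by $\varepsilon$, and put
$c_j=|\psi(a_j)|^4$. Since $a_j$ is regular, for fixed $L$ we have, as
$\varepsilon\to0$,
\[
\int_{B_{L\varepsilon}(a_j)}\eta\,\frac{\varepsilon^2}{\rho^4}\,d\mu
\longrightarrow\eta(a_j)\int_{\{z\in\R^2:\,|z|<L\}}
\frac{c_j\,dz}{(1+c_j|z|^2)^2}.
\]
The last integral tends to $\pi$ as $L\to\infty$, and \eqref{liyau} follows.
\end{proof}

\begin{Le}\label{inj}
Every admissible pair satisfies (P2) and (P3).
\end{Le}

\begin{proof}
We have $\int H^2d\mu=\int U^2<8\pi$. So \eqref{liyau} with $\eta=1$ shows that
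$f$ is injective on the set of regular points. If $U$ is smooth, $f$ is
therefore an injective immersion of $\Sp$, which proves (P2).

The hypothesis of (P3) says that the push-forward of the vector measure
$g\,\omega$ under $f$ vanishes. If $K$ is a compact set of regular points, then
$f^{-1}(f(K))$ differs from $K$ by a null set, so $\int_Kg=0$. Almost every
point is regular, so inner regularity gives $g=0$.
\end{proof}

\end{document}
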